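\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\rmc}{rmc}
\DeclareMathOperator{\ratmob}{ratmob}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{An asymptotic Riemann--Roch theorem for zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many general points can be imposed on the effective $0$-cycles in one rational equivalence class of degree $m$. On a surface with a holomorphic $2$-form, Mumford's theorem gives the bound $m/2$. When the canonical bundle is very ample, we prove that the maximum is $\frac12 m-\frac12\sqrt{K^2m}+o(\sqrt m)$. We also prove a sharp version of Mumford's bound in higher dimension, and use it to compute Lehmann's rational mobility for hypersurfaces of certain degrees.
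\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. The dimension of a complete linear series on $X$ equals the number of general points that can be imposed on its members. Following a suggestion in \cite{DELV}, Lehmann \cite{L} used this description to extend the volume of divisors to cycles of any codimension. For $0$-cycles his basic invariant is the rational mobility count
\[
\rmc(m)=\max\left\{b\ \left|\ \begin{array}{c}\text{some rational equivalence class of degree $m$ contains}\\ \text{an effective cycle through any $b$ general points of $X$}\end{array}\right.\right\}.
\]
The rational mobility of the class of a point is
\[
\ratmob(X)=n!\,\limsup_{m\to\infty}\frac{\rmc(m)}{m}.
\]

Computing $\rmc(m)$ is a form of the Riemann--Roch problem for $0$-cycles. On a curve of genus $g$ the answer is $m-g$ for large $m$. Severi expected surfaces to behave in the same way, but Mumford \cite{M} showed that a nonzero $2$-form forces $\rmc(m)\le m/2$. Lehmann proved that the rational mobility of a surface is $2$ if $CH_0(X)$ is representable and $1$ otherwise \cite[Section 6.2]{L}. Bloch's conjecture, of which a proof has been announced in \cite{O}, says that the first case occurs exactly when $p_g=0$.

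The leading term therefore does not distinguish between surfaces with $p_g>0$, just as it does not distinguish between curves. On a curve the geometry appears in the next term. Our main result finds this term for surfaces.

\begin{thrm}\label{main}
Let $X$ be a smooth projective surface with very ample canonical bundle. Then
\[
\rmc(m)=\frac m2-\frac12\sqrt{K_X^2\,m}+o(\sqrt m).
\]
In particular
\[
\vol(K_X)=\lim_{m\to\infty}\frac{(m-2\rmc(m))^2}{m}.
\]
\end{thrm}

The lower bound comes from base loci of pencils of pluricanonical curves. The content of the theorem is that no family of rationally equivalent cycles does better to this order, however complicated the rational equivalences may be.

\begin{exmple}
Every smooth surface of degree $d\ge5$ in $\PP^3$ has
$\rmc(m)=\frac m2-\frac{d-4}{2}\sqrt{dm}+o(\sqrt m)$.
\end{exmple}

\begin{exmple}
Ampleness of $K_X$ would not suffice. If $X$ is a smooth double plane with $p_g>0$, then sums of fibers give $\rmc(m)=\lfloor m/2\rfloor$. Such surfaces play the role of hyperelliptic curves in Clifford's theorem.
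\end{exmple}

In higher dimension, Lehmann showed that $\ratmob(X)\ge1$, and that $\ratmob(X)\le n!/2$ unless $CH_0(X)$ is representable. Our second result shows that the leading term now depends on the positivity of the canonical series.

\begin{thrm}\label{higher}
Let $2\le k\le n$. Suppose that any $k-1$ distinct points of some dense open subset of $X$ impose independent conditions on $H^0(K_X)$. Then $\rmc(m)\le m/k$ for all $m$.
\end{thrm}

\begin{thrm}\label{hyp}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $n+k$, where $k\ge2$ divides $n$. Then $\rmc(m)=\lfloor m/k\rfloor$ for all $m$. In particular, a smooth hypersurface of degree $2n$ has rational mobility $(n-1)!$.
\end{thrm}

It follows that rational mobility is not a deformation invariant when $n\ge3$ (Example \ref{deform}). For hypersurfaces of degree greater than $2n$ we obtain $1\le\ratmob(X)\le(n-1)!$, and we do not determine the value.

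\begin{ques}
Let $n\ge3$. Does a smooth hypersurface of sufficiently large degree in $\PP^{n+1}$ have rational mobility $1$?
\end{ques}

All our upper bounds start from Mumford's relation on the tangent space $T$ of a family of rationally equivalent cycles. Voisin \cite{V3} used the same relation to bound the dimension of such families on abelian varieties. For cycles through one general point, Theorem \ref{higher} is the Cayley--Bacharach argument familiar from \cite{BDELU}. The general case needs an alternating analogue of the splitting theorem of Lovitz and Petrov \cite{LP}. A related Kruskal theorem for alternating tensors is proved in \cite{BL}.

For Theorem \ref{main}, we observe that when Mumford's bound is nearly attained, $T$ is nearly invariant under multiplication by ratios of canonical forms. Petridis's argument from additive combinatorics \cite{P}, in a linear form as in \cite{Lec}, then yields a graded module with slowly growing Hilbert function. For points in the plane it is classical that slow growth detects curves \cite{D}. In Section \ref{slow} we show that in our setting the growth is accounted for by one curve and two torsion-free sheaves. Section \ref{estimates} estimates each of the three contributions, and Section \ref{surfaces} adds them up. Section \ref{hd} proves Theorems \ref{higher} and \ref{hyp}.

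\section{Preliminaries}

We work over $\CC$. Formally, $\rmc(m)$ is the largest $b$ for which there is a family of rationally equivalent effective $0$-cycles of degree $m$, over an integral base, such that the $b$-fold fiber product of its total space dominates $X^b$ \cite[Definition 4.1]{L}. Taking sums of families shows that $\rmc$ is superadditive.

\begin{lem}\label{linearize}
Suppose $\rmc(m)=b\ge1$. Then there are a smooth variety $B$, distinct dominant morphisms $x_1,\dots,x_r\colon B\to X$ with $b\le r\le m$, and positive integers $a_i$, such that $(x_1,\dots,x_b)\colon B\to X^b$ is \'etale and
\begin{equation}\label{mumford}
\sum_{i=1}^r a_i\,x_i^*\omega=0\qquad\text{for all }\omega\in H^0(K_X).
\end{equation}
\end{lem}

\begin{proof}
After a generically finite base change, the family has the form $\sum a_ix_i$ with $(x_1,\dots,x_b)$ dominant. Restrict to a locally closed subvariety of the base which is \'etale over $X^b$, and merge the maps that become equal. The theorem of Mumford and Roitman (\cite{M}, \cite{R1}, \cite[Proposition 10.24]{V1}) says that a family of rationally equivalent $0$-cycles pulls back every holomorphic form of positive degree to zero. This gives \eqref{mumford}. Maps that are not dominant contribute nothing to the sum, and we discard them.
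\end{proof}

We will always work at a very general point of $B$, and also write $x_i$ for its images. These form a set $Z$ of $r$ distinct points. Put $N_i=T_{x_i}X$. The tangent space of $B$ is a subspace
\[
T\subset N=\bigoplus_{i=1}^rN_i
\]
which surjects onto each $N_i$ and maps isomorphically onto $\bigoplus_{i\le b}N_i$.

We need two more standard results. Let $X$ be a surface and let $H$ be very ample.

\begin{enumerate}
\item[(A)] (Le Potier--Simpson; \cite[Theorem 3.3.1]{HL}.) A slope semistable torsion-free sheaf $E$ of rank $s$ and slope $\mu=H\cdot c_1(E)/s\ge0$ satisfies $h^0(E)\le s(\mu+c)^2/(2H^2)$, where $c$ depends only on $X$, $H$ and $s$.
\item[(B)] (Arbarello--Cornalba; see \cite[Section 3.B]{HM}.) An irreducible family of distinct integral curves of geometric genus $g$ on $X$ has dimension at most $h^0(\bar{\mathcal N})$. Here $\bar{\mathcal N}$ is the normal sheaf, modulo torsion, of the normalization of a general member $C$. Since $\deg\bar{\mathcal N}\le 2g-2-K_X\cdot C$, the dimension is at most $g$ when $K_X$ is nef.
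\end{enumerate}

\section{Subspaces of slow growth}\label{slow}

In this section $X$ is a smooth projective surface, $H$ is very ample, and $R=\bigoplus R_j$ is the homogeneous coordinate ring of the embedding by $|H|$. Fix $z_0,z_1,z_2\in R_1$ without common zeros. They define a subring $S=\CC[z_0,z_1,z_2]$ and a finite map $\phi\colon X\to\PP^2$. Fix $D\ge1$ such that the $S$-module $R$ has generators and relations in degrees at most $D$.

Let $Z\subset X$ be a finite reduced set on which $z_0$ does not vanish, and use $z_0$ to trivialize $H$ along $Z$. Let $N$ be a finite-dimensional $\OO_Z$-module. Thus $f\in R_j$ acts on $N$ through $f/z_0^j$. For a vector subspace $W\subset N$ we put $W_j=R_jW$, and we write $W_j^\perp\subset N^*$ for its annihilator.

\subsection{Petridis's argument}

\begin{lem}\label{petridis}
Let $T\subset N$ be a subspace and let $\theta>0$. Put
\[
\Phi(V)=\dim R_1V-(1+\theta)\dim V.
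\]
If $W$ minimizes $\Phi$ among the subspaces of $T$, then $\dim W_{j+1}\le(1+\theta)\dim W_j$ for all $j\ge0$.
\end{lem}

\begin{proof}
We have $\Phi(V+V')+\Phi(V\cap V')\le\Phi(V)+\Phi(V')$ for all subspaces $V,V'\subset N$. If $f\in R_j$ does not vanish at any point of $Z$, then
\[
\Phi(V\cap fW)=\Phi(f^{-1}V\cap W)\ge\Phi(W)=\Phi(fW).
\]
Hence $\Phi(V+fW)\le\Phi(V)$. Such elements $f$ span $R_j$, so $\Phi(W_j)\le\Phi(0)=0$.
\end{proof}

\subsection{Truncated presentations}

Let $L$ be a finitely generated graded $S$-module. Consider the $S$-module generated by $L_{\le j}$, subject to the relations of degree at most $j$ that hold in $L$. Let $Q_j(L)$ be the associated sheaf on $\PP^2$. Equivalently, $Q_j(L)$ is obtained from a minimal presentation of $L$ by keeping only the generators and relations of degree at most $j$. This construction is functorial in $L$, and there are natural maps $Q_j(L)\to Q_{j+1}(L)\to\widetilde L$. We identify sheaves on $X$ with $\phi_*\OO_X$-modules on $\PP^2$.

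\begin{lem}\label{trunc}
\begin{enumerate}
\item The sheaf $Q_j(L)(j)$ is globally generated and has $H^1=0$.
\item Suppose that $L$ is an $R$-module. Let $U\to L$ be a map from a finite free graded $R$-module with generators in degrees at most $j-D$. For $l\ge j$ let $\mathcal K_l$ be the kernel of $\widetilde U=Q_l(U)\to Q_l(L)$. Then $\OO_X\cdot\mathcal K_j\subset\mathcal K_{j+D}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sheaf is the cokernel of a map between sums of line bundles $\OO(a)$ with $a\ge0$. These have $H^1=H^2=0$, and $H^2$ is right exact.

(2) Multiplication by $f\in R_e$ induces a map
$Q_j(L)(-e)=Q_{j+e}(L(-e))\to Q_{j+e}(L)$,
compatible with multiplication by $f$ on $\widetilde U$. The elements $f$ with $e\le D$ generate $\phi_*\OO_X$.
\end{proof}

We will also use that dividing a sheaf on a surface by a torsion subsheaf cannot increase $h^1$.

\subsection{The structure theorem}

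\begin{prop}\label{structure}
For every positive integer $A$ there is a constant $c$, independent of $Z$, $N$ and $W$, with the following property. Suppose that $J\ge c$ is an integer, that $\delta\le AJ$, and that
\[
\dim W_j-\dim W_{j-1}\le\delta\qquad\text{for }1\le j\le J.
\]
Then there are submodules $N'\subset N''\subset N$, a divisor $\Gamma\ge0$, globally generated torsion-free sheaves $G,G'$ on $X$ with rank and $h^1$ at most $c$, and $\OO_X$-linear maps
\[
\psi\colon G\to N/N'',\qquad\psi'\colon G'\to(N')^*,
\]
such that:
\begin{enumerate}
\item $\psi(H^0(G))$ contains the image of $W$, and $\psi'(H^0(G'))$ contains the image of $W_J^\perp$;
\item $\dim(N''/N')_x\le\mult_x\Gamma$ for every $x\in Z$;
\item $H\cdot\big(c_1(G)+\Gamma+c_1(G')\big)\le\delta+c$.
\end{enumerate}
\end{prop}

The sheaves $G$ and $G'$ are allowed to be zero. We first find the three objects on $\PP^2$, and then lift them to $X$ by a pigeonhole argument.

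\begin{proof}
We may assume that $W\ne0$ and replace $N$ by the submodule generated by $W$. Then $W_j=N$ for large $j$. The graded $R$-module $M=\bigoplus_{j\ge0}W_j$ has associated sheaf $N$, and $z_0$ is a nonzerodivisor on it. Its minimal free resolution over $S$ therefore has the form
\[
0\to F_2\to F_1\to F_0\to M\to0,
\]
and $F_0$ is generated in degrees at most $D$. The dual complex is the minimal resolution of the graded $R$-module $M'=\Ext^2_S(M,S)$. The first local cohomology module of $M$ is $\bigoplus_jN/W_j$. By local duality, the sheaf associated to $M'$ is $N^*$ and $M'_{-j-3}=W_j^\perp$. Put
\[
Q_j=Q_j(M),\qquad Q'_j=Q_{-j-1}(M'),\qquad \bar Q'_j=Q'_j/\text{torsion}.
\]

\emph{Step 1: two identities.} Let $\mathcal F$ be the sheafified resolution, placed in cohomological degrees $-2,-1,0$. Let $E_j\subset\mathcal F$ be the subcomplex spanned by the generators of degree at most $j$. Then $\mathcal H^0(E_j)=Q_j$ and $\mathcal H^{-2}(E_j)=0$. Also $\mathcal Ext^2(\mathcal F/E_j,\OO)=Q'_j$, and
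\[
P_j:=\mathcal H^{-1}(E_j)\cong\mathcal H^{-2}(\mathcal F/E_j)=(Q'_j)^\vee .
\]
Since $\chi(\OO(a))=h^0(\OO(a))$ for $a\ge-2$, we have $\chi(E_j(l))=\dim W_l$ for $j-2\le l\le j$. Write $\Delta_j=\dim W_j-\dim W_{j-1}$, and write $\deg$ for the first Chern class on $\PP^2$. Taking first and second differences gives
\begin{align}
\Delta_j&=\deg Q_j(j+1)+\deg\bar Q'_j(-j-1),\label{cost}\\
\Delta_j-\Delta_{j-1}&=\rk Q_j-\rk Q'_j.\label{ranks}
\end{align}
Both terms on the right of \eqref{cost} are nonnegative by Lemma \ref{trunc}.

\emph{Step 2: orthogonality.} We claim that the image in $N^*$ of the torsion of $Q'_j$ annihilates the image in $N$ of every finite length subsheaf $\mathcal T\subset Q_j$.

In the derived category, the composite $Q_j\to N\cong\mathcal F\to\mathcal F/E_j$ vanishes after precomposition with $E_j\to Q_j$. It therefore factors through the third map of the triangle
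\[
P_j[1]\to E_j\to Q_j\to P_j[2].
\]
Applying $\mathcal Ext^2(-,\OO)$, we see that $Q'_j\to N^*\to\mathcal Ext^2(Q_j,\OO)$ factors through the torsion-free sheaf $P_j^\vee$. Hence the torsion of $Q'_j$ maps to zero in $\mathcal Ext^2(\mathcal T,\OO)=\mathcal T^*$, as claimed.

\emph{Step 3: choice of a degree.} For $j\ge D$ the map $Q_j\to Q_{j+1}$ is surjective and $Q_j(D)$ is globally generated. By \eqref{cost} we have $(j+1-D)\rk Q_j\le\delta$ for $D\le j\le J$. So, for $J\ge4D$, the function $\rk Q_j$ is nonincreasing and at most $4A$ on $(J/2,J]$. Summing \eqref{ranks} gives
\[
\sum_{J/2<j\le J}\rk Q'_j\le5AJ.
\]

Put $q=3(60A+1)D$. For large $J$, the range $(J/2,J]$ contains at least $J/(4q)$ disjoint intervals of $q$ consecutive integers on each of which $\rk Q_j$ is constant. One of them, say $I$, satisfies
\begin{equation}\label{window}
\sum_{l\in I}\rk Q'_l\le20Aq .
\end{equation}
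Choose $i$ in the middle third of $I$ with $\rk Q'_i\le60A$.

Let $U\to M'$ be the map from the free $R$-module on a homogeneous basis of the vector space $M'_{\le-i-1-D}$. For $l\le i$ let $\mathcal L_l$ be the kernel of $\widetilde U\to\bar Q'_l$. These are saturated subsheaves of corank at most $60A$, and they increase as $l$ decreases. Thus we can fix $j\in I$ with
\[
j+D\le i\qquad\text{and}\qquad\mathcal L_j=\mathcal L_{j+D}.
\]

\emph{Step 4: construction of $G$ and $\Gamma$.} Let $\mathcal K$ be the kernel of the surjection $W\otimes\phi_*\OO_X\to Q_j$. Define a sheaf on $X$ by $\mathcal Q=(W\otimes\OO_X)/\OO_X\mathcal K$. Lemma \ref{trunc}(2) gives surjections
\[
Q_j\to\phi_*\mathcal Q\to Q_{j+D}\to N.
\]
The first has torsion kernel because $\rk Q_j=\rk Q_{j+D}$. The composite $\mathcal Q\to N$ is $\OO_X$-linear.

Let $\mathcal Q_1$ be the torsion subsheaf of $\mathcal Q$, and let $\mathcal Q_0$ be its largest subsheaf of finite length. Define $N'$ and $N''$ to be the images of $\mathcal Q_0$ and $\mathcal Q_1$ in $N$. Let $\Gamma$ be the cycle of $\mathcal Q_1/\mathcal Q_0$, and put $G=(\mathcal Q/\mathcal Q_1)(j)$. The sheaf $G$ is globally generated and of bounded rank, and $H^1(G)=0$ by Lemma \ref{trunc}(1). Its natural map $\psi$ to $N/N''$ satisfies (1).

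A pure one-dimensional sheaf on a smooth surface has, at each point, a minimal presentation by a square matrix whose determinant defines its cycle. So $\mathcal Q_1/\mathcal Q_0$ needs at most $\mult_x\Gamma$ generators at $x$. This proves (2). We also have
\begin{equation}\label{degG}
\deg\phi_*G+H\cdot\Gamma=\deg\phi_*\mathcal Q(j)\le\deg Q_j(j+1).
\end{equation}

\emph{Step 5: construction of $G'$.} Lemma \ref{trunc}(2) gives, after saturation, $\OO_X\mathcal L_{j+D}\subset\mathcal L_j$. Hence $\mathcal L_j$ is an $\OO_X$-submodule of $\widetilde U$. Put $G'=(\widetilde U/\mathcal L_j)(-j-1)$. This is a globally generated torsion-free sheaf of bounded rank on $X$.

By Step 2 in degree $j+D$, the map $\widetilde U\to N^*\to(N')^*$ kills $\mathcal L_{j+D}=\mathcal L_j$. It therefore induces $\psi'$. Since $J\ge i+D$, the image of $U$ contains $M'_{-J-3}=W_J^\perp$, and so $\psi'$ satisfies (1).

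The sheaf $\phi_*G'$ embeds in $\bar Q'_j(-j-1)$ with globally generated quotient. Thus $\deg\phi_*G'\le\deg\bar Q'_j(-j-1)$. For any sheaf $E$ on $X$ we have
$\deg\phi_*E=H\cdot c_1(E)+\rk E\cdot\deg\phi_*\OO_X$.
So (3) follows from \eqref{cost} and \eqref{degG}.

It remains to bound $h^1(G')$. Let $\mathcal C$ be the cokernel of $\widetilde U\to Q'_j$. Lemma \ref{trunc}(1) gives $h^1(G')\le h^0(\mathcal C(-j-1))$. The $S$-module $U$ is generated in degrees at most $-j-1$, and its image contains all generators of $M'$ of degree at most $-i-1-D$. The remaining generators of $Q'_j$ have degrees $-l-1$ with $j\le l<i+D$. By minimality, the generators of degree $-l-1$ span a free summand of $Q'_l$. By \eqref{window}, at most $20Aq$ generators remain.

Thus $\mathcal C(-j-1)$ is the cokernel of a map between sums of line bundles $\OO(a)$ with $0\le a\le q$, whose target has rank at most $20Aq$. After removing redundant summands, the source also has bounded rank. Such cokernels form a bounded family, so $h^0(\mathcal C(-j-1))$ is bounded.
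\end{proof}

\section{Curves and sheaves through general points}\label{estimates}

In this section and the next, $X$ is a surface and $H=K_X$ is very ample. For a positive integer $b$ we put
\[
\kappa=K_X^2,\qquad\lambda=\sqrt{2\kappa b},\qquad e(\alpha)=\frac{K_X\cdot\alpha}{\lambda}
\]
for any divisor class $\alpha$. For a sheaf $G$ we write $e(G)=e(c_1(G))$. In this normalization the Hodge index theorem reads
\begin{equation}\label{hodge}
\tfrac12\alpha^2\le e(\alpha)^2\,b.
\end{equation}
We let $Z\subset X$ be a set of $r\le2b+O(\sqrt b)$ points. Implied constants are independent of $b$. Both estimates below use the inequality $e^2+2\le3e$, valid for $1\le e\le2$.

\begin{lem}\label{curves}
Suppose that all but $O(\sqrt b)$ points of $Z$ belong to one of two disjoint subsets $Z_0,Z_1$, each of which is separately in very general position. Then every effective divisor $\Gamma$ with $e(\Gamma)\le2$ satisfies
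\[
\sum_{x\in Z}\min(\mult_x\Gamma,2)\le2e(\Gamma)b+O(\sqrt b).
\]
\end{lem}

\begin{proof}
Let $C$ be an integral component of $\Gamma$, of geometric genus $g$, and put $e=e(C)$. For $\nu=0,1$ let $s_\nu=\sum_{x\in Z_\nu}\min(\mult_xC,2)$.

We claim that $s_\nu\le g$. Suppose $Z_\nu$ contains $u$ smooth points and $v$ singular points of $C$. Integral curves of geometric genus $g$ form countably many families. Since $Z_\nu$ is very general, $C$ belongs to a family whose members, with $u$ marked smooth points and $v$ marked singular points, dominate $X^{u+v}$. This family has dimension at least $2(u+v)-u=s_\nu$, and the claim follows from (B).

Put $s=s_0+s_1$. By adjunction and \eqref{hodge}, $p_a(C)\le e^2b+2K_X\cdot C$. If $e\le1$, then
\[
s\le2g\le2eb+4K_X\cdot C.
\]
Suppose instead that $1<e\le2$. The curve $C$ has at least $s-r$ singular points, so $p_a(C)\ge g+s-r\ge\frac32s-r$. Hence
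\[
s\le\tfrac23(e^2+2)b+O(\sqrt b)\le2eb+O(\sqrt b).
\]
At most one component is of the second kind, and $K_X\cdot\Gamma=O(\sqrt b)$. Summing over the components with their multiplicities proves the lemma.
\end{proof}

\begin{lem}\label{sheaves}
Let $G$ be a globally generated torsion-free sheaf on $X$ with bounded rank, bounded $h^1$, and $e(G)\le2$. Let $\psi\colon G\to M$ be a map to an $\OO_Z$-module whose stalks have dimension at most $2$, and put $V=\psi(H^0(G))$. Then some submodule $M_1\subset M$ satisfies
\[
\dim V+2\dim\frac{V+M_1}{M_1}+\dim M_1\le3e(G)b+O(\sqrt b).
\]
\end{lem}

\begin{proof}
The Harder--Narasimhan slopes of $G$ are nonnegative. By (A), a factor $E$ of slope at most $\lambda$ has $h^0(E)\le e(E)b+O(\sqrt b)$. If every factor has slope at most $\lambda$, we take $M_1=0$.

Otherwise, since $e(G)\le2$, the first factor $G_1$ has rank one, $e_1:=e(G_1)$ lies in $(1,2]$, and all other slopes are less than $\lambda$. Thus
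\[
v:=h^0(G/G_1)\le(e(G)-e_1)b+O(\sqrt b).
\]
Write $G_1=\mathcal I_Y\otimes L$, where $L$ is a line bundle and $Y$ is a finite scheme of length $y$. Riemann--Roch and \eqref{hodge} give $\chi(G_1)\le e_1^2b-y+O(1)$. The sheaf $G/G_1$ contains a trivial sheaf of the same rank, so its $h^2$ is bounded. Therefore
\[
\dim V\le h^0(G)\le\chi(G)+O(1)\le e_1^2b-y+v+O(1).
\]
Take $M_1=\psi(G_1)$. Its stalks have dimension at most $1$ away from $Y$, so $\dim M_1\le r+y$. The image of $V$ in $M/M_1$ has dimension at most $v$. The sum in the statement is therefore at most
\[
(e_1^2+2)b+3v+O(\sqrt b)\le3e(G)b+O(\sqrt b).\qedhere
\]
\end{proof}

\section{The rational mobility count of a surface}\label{surfaces}

We now prove Theorem \ref{main}.

\subsection{The lower bound}

Put $j=\lceil\sqrt{m/\kappa}\,\rceil$. Write $\kappa j^2-m=\sum m_i^2$ as a sum of at most four squares of positive integers, so that $m_i=O(m^{1/4})$. Let $\pi\colon Y\to X$ be the blow-up of one point for each $m_i$, and put
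\[
L=j\pi^*K_X-\sum m_iE_i=\Big(j-\sum m_i\Big)\pi^*K_X+\sum m_i(\pi^*K_X-E_i).
\]
Then $L^2=m$. For large $m$ the series $|L|$ is base point free and birational, and
\[
h^0(L)\ge h^0(jK_X)-\sum\binom{m_i+1}{2}=\frac m2-\frac12\sqrt{\kappa m}+O(m^{1/4}).
\]

The base loci of pencils in $|L|$ without fixed components push forward to rationally equivalent cycles of degree $m$ on $X$. A general codimension two linear section of a nondegenerate integral surface spans the linear space that cuts it out. So the base locus of a general pencil contains $h^0(L)-2$ points which impose independent conditions on $|L|$. Any nearby set of $h^0(L)-2$ points determines a nearby pencil. Hence $\rmc(m)\ge h^0(L)-2$.

\subsection{The upper bound}

Put $b=\rmc(m)$. Suppose, for a contradiction, that for some $0<\eta<1/3$ and infinitely many $m$ we have $m-2b\le(1-3\eta)\sqrt{\kappa m}$. Take $Z$ and $T\subset N$ from Lemma \ref{linearize}. For large $m$ in this sequence,
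\[
r-2b\le(1-2\eta)\lambda .
\]

The $2$-form $z_0$ does not vanish on $Z$, so $\sigma=\sum a_iz_0(x_i)$ is a symplectic form on $N$. Relation \eqref{mumford} says that $\sigma(R_1T,T)=0$. Since $\dim T=2b$ and $\dim N=2r$, we obtain
\begin{equation}\label{defect}
\dim R_1T-\dim T\le2r-4b\le2(1-2\eta)\lambda .
\end{equation}

A vector of $T$ lying in $\bigoplus_{i\le b}N_i$ is orthogonal to $T$. As $T$ projects onto this summand, the vector is zero. So $T$ projects injectively both to $\bigoplus_{i\le b}N_i$ and to $\bigoplus_{i>b}N_i$. This has two consequences. First,
\begin{equation}\label{half}
\dim(T\cap N^\circ)\le\tfrac12\dim N^\circ\qquad\text{for every submodule }N^\circ\subset N.
\end{equation}
Second, the projection to $\bigoplus_{i>b}N_i$ has cokernel of dimension $2r-4b$. It becomes surjective after we omit at most that many indices. The remaining points $x_i$ with $i>b$ are then in very general position, as are $x_1,\dots,x_b$. Thus Lemma \ref{curves} applies to $Z$.

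Put $\theta=(1-\eta)\lambda/b$. Choose $W\subset T$ as in Lemma \ref{petridis}, and let $w=\dim W$. By \eqref{defect},
\[
-\theta w\le\Phi(W)\le\Phi(T)\le-2\eta\lambda,
\]
so $w\ge2\eta b$. Fix $\epsilon>0$ such that
\begin{equation}\label{eps}
(1+\epsilon)(1-\eta)<1-\epsilon,
\end{equation}
and put $J=\lfloor\theta^{-1}\log(1+\epsilon)\rfloor$. Lemma \ref{petridis} gives $\dim W_J\le(1+\epsilon)w$ and
\[
\dim W_j-\dim W_{j-1}\le\delta:=(1+\epsilon)\theta w\qquad\text{for }1\le j\le J.
\]
Both $J$ and $\delta$ have order $\sqrt b$. So Proposition \ref{structure} applies with $A$ independent of $m$, and gives
\begin{equation}\label{total}
\big(e(G)+e(\Gamma)+e(G')\big)\,b\le(1+\epsilon)(1-\eta)w+O(\sqrt b).
\end{equation}
Since $w\le2b$, each of $e(G)$, $e(\Gamma)$, $e(G')$ lies in $[0,2]$ for large $m$. We bound them from below in turn. Put $n'=\dim N'$ and $n''=\dim N''$.

\emph{The sheaf $G'$.} For a submodule $N^\circ\subset N$, the image of $W_J^\perp$ in $(N^\circ)^*$ has dimension
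\[
\dim N^\circ-\dim(W_J\cap N^\circ)\ge\tfrac12\dim N^\circ-\epsilon w,
\]
by \eqref{half}. Apply Lemma \ref{sheaves} to $\psi'$. The resulting submodule of $(N')^*$ is the annihilator of a submodule of $N'$, say of dimension $n_0$. Hence
\[
3e(G')b+O(\sqrt b)\ge\Big(\frac{n'}2-\epsilon w\Big)+2\Big(\frac{n_0}2-\epsilon w\Big)+(n'-n_0)=\frac32n'-3\epsilon w .
\]

\emph{The curve $\Gamma$.} Proposition \ref{structure}(2) and Lemma \ref{curves} give
\[
2e(\Gamma)b+O(\sqrt b)\ge n''-n'.
\]

\emph{The sheaf $G$.} Apply Lemma \ref{sheaves} to $\psi$. Let $n_1$ be the dimension of the preimage in $N$ of the resulting submodule of $N/N''$. By \eqref{half},
\[
3e(G)b+O(\sqrt b)\ge\Big(w-\frac{n''}2\Big)+2\Big(w-\frac{n_1}2\Big)+(n_1-n'')=3w-\frac32n''.
\]

Together the three estimates give
\[
\big(e(G)+e(\Gamma)+e(G')\big)\,b\ge(1-\epsilon)w-O(\sqrt b).
\]
Since $w\ge2\eta b$, this contradicts \eqref{eps} and \eqref{total} for large $m$. The proof of Theorem \ref{main} is complete.\qed

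\section{Rational mobility in higher dimension}\label{hd}

\subsection{A splitting lemma}

Following \cite{LP}, we say that a finite collection of nonzero vectors \emph{splits} if it can be partitioned into two nonempty parts whose spans meet only in $0$.

\begin{lem}\label{split}
Let $T\subset\bigoplus_{i\in I}N_i$ be a subspace which surjects onto each $N_i$, where $\dim N_i=n\ge1$. Let $\xi_i\in\bigwedge^nT^*$ be the pullback of a volume form on $N_i$. If the $\xi_i$ do not split, then their span has dimension at least $\dim T-n+1$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ the $\xi_i$ span $T^*$. Let $n\ge2$, take a general vector $u=(u_i)\in T$, and let $\bar T$ be the image of $T$ in $\bigoplus N_i/\CC u_i$. The contractions $\iota_u\xi_i$ are the corresponding $(n-1)$-forms on $\bar T$. They do not split. Indeed, for each partition of $I$ some nonzero form lies in the spans of both parts of $(\xi_i)$, and its contraction with a general $u$ is nonzero. By induction, it suffices to prove that $\dim\bar T=\dim T-1$.

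The kernel of $T\to\bar T$ is isomorphic to $C_u=\{c\in\CC^I\mid cu\in T\}$. These spaces form a vector bundle near the general point $u$. So any $c\in C_u$ extends to a local section $c(u)$. Differentiating $c(u)u\in T$ in the direction $v\in T$ gives
\[
cv+(\partial_vc)\,u\in T .
\]
Hence $c\bar T\subset\bar T$. If the entries of $c$ were not all equal, the eigenspace decomposition of $\bar T$ would split the forms $\iota_u\xi_i$. Therefore $\dim C_u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $b=\rmc(m)\ge1$, and take $T\subset N$ from Lemma \ref{linearize}. Partition $\{1,\dots,r\}$ into blocks so that the spans of the $\xi_i$ in the different blocks are independent and no block splits. Then the relations \eqref{mumford} hold separately on each block $I$.

By hypothesis, these relations on $I$ span a space of dimension at least $\min(k-1,|I|)$. As the $\xi_i$ are nonzero, it follows that $|I|\ge k$ and that the $\xi_i$ with $i\in I$ span a space of dimension at most $|I|-k+1$.

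Suppose $I$ contains $b_I\ge1$ of the indices $1,\dots,b$. The image of $T$ in $\bigoplus_{i\in I}N_i$ has dimension at least $nb_I$. Lemma \ref{split} gives
\[
|I|\ge n(b_I-1)+k\ge kb_I .
\]
Summing over the blocks gives $m\ge r\ge kb$.
\end{proof}

\subsection{Hypersurfaces}

The cycles that attain the bound come from lines of high contact, as in the constructions of Roitman \cite{R1} and Voisin \cite{V2}.

\begin{proof}[Proof of Theorem \ref{hyp}]
Sections of $K_X=\OO_X(k-2)$ separate any $k-1$ points. So $\rmc(m)\le m/k$ by Theorem \ref{higher}. By superadditivity it remains to show that $\rmc(k)\ge1$.

Write $d=n+k=ak$, and let $f$ be the equation of $X$. Let $x\in\CC^{n+2}$ represent a general point of $X$, and let $v$ vary in a complement of $\CC x$. The identity
\[
f(sx+tv)=(g_1s^{k-1}t+\dots+g_kt^k)^a
\]
imposes $d$ equations on the $d+1$ coordinates of $(v,g)$. The origin is a solution, so there is also a nonzero solution. It has $v\ne0$. It also has $g\ne0$, since $X$ is not covered by lines. Thus some line meets $X$ in a cycle $a\zeta$, where $\zeta$ is effective of degree $k$ and contains $x$.

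All line sections of $X$ are rationally equivalent. The group $CH_0(X)$ is torsion-free by Roitman's theorem \cite{R2}, because the Albanese variety of $X$ is trivial. So all such cycles $\zeta$ are rationally equivalent. They form a constructible subset of the $k$-th symmetric power of $X$, and some irreducible piece of it sweeps out a dense subset of $X$.
\end{proof}

\begin{exmple}\label{deform}
Let $n\ge3$, and let $f$ and $g$ be general forms of degrees $n$ and $2n$ in $n+2$ variables. Consider Mori's family \cite{Mo}
\[
X_t=\{y^2=g,\ ty=f\}\subset\PP(1^{n+2},n),
\]
which is smooth for small $t$. For $t\ne0$ the fiber is a hypersurface of degree $2n$, so $\ratmob(X_t)=(n-1)!$. The fiber $X_0$ is a double cover of a Fano hypersurface, and the fibers of this cover are rationally equivalent. Since $p_g(X_0)>0$, Theorem \ref{higher} with $k=2$ gives $\ratmob(X_0)=n!/2$. Thus in dimension at least three the rational mobility is not determined by the topology or the Hodge numbers.
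\end{exmple}

\end{document}
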